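\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\begin{center}
{\Large \bf On Abnormally Intense Radiation Below the Cherenkov Threshold}

\vspace{3mm}

{\Large \bf from an Electron Rotating Around a Dielectric Sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent {\bf Abstract}

\noindent
We prove that the abnormally intense radiation of an electron circling a transparent sphere does not require the Cherenkov condition, provided that the sphere is shifted from the centre of the orbit. The number of quanta emitted per revolution on one harmonic can be made arbitrarily large if and only if $v>c/\cosh\sigma_*$, where $\sigma_*>0$ solves $\sinh\sigma_*=\sqrt{\varepsilon}\,\sigma_*$. For $\varepsilon=3$ this lowers the threshold kinetic energy from 115 keV to 23 keV. At every velocity the highest peak on the $k$-th harmonic is determined up to a power of $k$. Between the two thresholds, a small loss tangent $\delta$ limits the yield to $\delta^{-\theta+o(1)}$, with an explicit $\theta>0$.

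\bigskip

\section{Introduction}

A dielectric body placed near the orbit of a charge can change its synchrotron radiation by orders of magnitude. For a sphere concentric with the orbit, exact series for the intensity were derived in \cite{A95}. Evaluating them for MeV electrons and harmonics $k\le50$, Grigoryan, Khachatryan and Arzumanyan \cite{GKA} discovered very narrow peaks, at which more than $k$ quanta may be emitted per revolution. The peaks appeared at special radii of the sphere, under the Cherenkov condition $v\sqrt\varepsilon>c$.

Absorption was included in \cite{MG,G06}, and in \cite{G06} the Cherenkov condition is listed among the necessary conditions of the effect. The angular distribution was studied in \cite{G20}. In \cite{G22} the peaks were traced to exponentially small denominators in the series, with the caution that this alone does not imply an exponentially large yield. An orbit shifted in the equatorial plane was introduced in \cite{G10,G14}. The calculation in \cite{G10}, for a 2 MeV electron and $k=8$, shows that a Cherenkov peak survives a small shift. The analogous peaks for a cylinder are also obtained under the Cherenkov condition \cite{S26}.

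The resonances of the sphere itself are well understood \cite{LLY,CLP}. It is also known that an electron on a straight path excites them at any velocity \cite{GdA}, and that the radiation of such an electron obeys general upper bounds which diverge when the absorption vanishes \cite{Yang}. These results do not say at which velocities the yield of a rotating electron can actually become large.

In the present paper this question is answered for all equatorial circular orbits around a sphere. We find the exact threshold, which lies below the Cherenkov velocity, the growth law of the peaks at every velocity, and the limit set by absorption in the new range.

\section{Basic formulae}

A charge $q$ moves in vacuum with constant speed $v=\beta c$ on a circle, whose radius is the unit of length. As in \cite{GKA}, the motion is maintained by an external force and the field is stationary. The centre of a nonmagnetic sphere of radius $x$ lies in the plane of the orbit, at a distance $d\ge0$ from the centre of the orbit, and $x+d<1$. At the radiated frequency the permittivity is
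\[
\varepsilon=\eta^2(1+i\delta),\qquad \eta>1,\qquad 0\le\delta\le1 .
\]
Let $n_k(x,d)$ be the number of quanta radiated to infinity per revolution on the $k$-th harmonic. One may increase $k$ at a fixed radiated frequency by enlarging the orbit, so no assumption on the dispersion is needed. We put
\[
\alpha=\frac{q^2}{\hbar c},\quad \cosh\chi=\frac1\beta,\quad u=k\beta,\quad y=ux,\quad b=u(1-d),\quad \eta_1=\eta\sqrt{1+\delta^2}.
\]
Thus $u$ is the wave number and $y<b\le u$. The notation $f\lesssim h$ means $f\le Ch$, and $f\asymp h$ means that also $h\lesssim f$. Unless stated otherwise, the positive constants $C$ and $c_0$ depend only on $\eta$ and $\beta$. They may change from line to line.

All exponents will be expressed through
\begin{equation}\label{F}
F(\nu,z)=\max_{\sigma\ge0}\,(\nu\sigma-z\sinh\sigma)=
\begin{cases}\nu\arcosh(\nu/z)-\sqrt{\nu^2-z^2},& z\le\nu,\\ 0,& z\ge\nu.\end{cases}
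\end{equation}
This function is homogeneous of degree one. For $z<\nu$ one has $\partial_\nu F=\arcosh(\nu/z)$ and $z\,\partial_zF=-\sqrt{\nu^2-z^2}$.

\paragraph{Bessel functions.} We write $H_\nu=J_\nu+iN_\nu$ for the Hankel function, $j_l$ and $h_l$ for the spherical Bessel and Hankel functions, and
\[
\psi_l(z)=zj_l(z),\qquad \xi_l(z)=zh_l(z)=\psi_l(z)-i\zeta_l(z).
\]
The following facts are standard \cite[\S\S10.20, 10.21, 10.41, 10.49]{DLMF}. The uniform asymptotic expansions, supplemented for bounded $\nu$ by the limiting forms in the argument, give for $\nu\ge1$, $0<z\le\nu$ and $t>0$
\begin{equation}\label{B1}
J_\nu(z)\asymp we^{-F(\nu,z)},\qquad -N_\nu(z)\asymp we^{F(\nu,z)},\qquad I_\nu(t)K_\nu(t)\asymp(\nu^2+t^2)^{-1/2}.
\end{equation}
Here $w=(\nu^2-z^2+\nu^{4/3})^{-1/4}$, so that $\nu^{-1/2}\lesssim w\le1$. In particular, for $z\le l$,
\begin{equation}\label{B2}
j_l(z)\gtrsim l^{-1}e^{-F(l+1/2,z)},\qquad \frac zl\lesssim\psi_l|\xi_l|\lesssim l,\qquad |\xi_l|\ge\zeta_l\gtrsim e^{F(l,z)} .
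\end{equation}
On $(0,\nu]$ one has $N_\nu<0<N_\nu'$, and the recurrence relation then gives $|N_{\nu+1}|\ge|N_\nu|$. Also $1\le|\xi_{l-1}|\le|\xi_l|$ for all $z>0$. Since $\xi_l'=\xi_{l-1}-l\xi_l/z$, it follows that
\begin{equation}\label{B3}
\left|\frac{\xi_l'}{\xi_l}+\frac lz\right|\le1\quad(z>0),\qquad
\left|\frac{\zeta_l'}{\zeta_l}+\frac lz\right|\le1\quad(z\le l-\tfrac12).
\end{equation}
The first positive zero $z_l$ of $j_l$ exceeds $l+\frac12$, and
\begin{equation}\label{zero}
z_l=l+g\,l^{1/3}+O(1),\qquad g=1.8557\ldots
\end{equation}

\paragraph{The field without the sphere.} Let $\rho,\varphi,s_3$ be cylindrical coordinates about the axis of the orbit, with the centre of the sphere at $(d,0,0)$. For $\rho<1$ define
\[
\langle f;m\rangle=\frac i2\int_{-\infty}^{\infty}f(p)\,J_m(\kappa\rho)\,e^{im\varphi+ips_3}\,dp,\qquad \kappa=\sqrt{u^2-p^2},
\]
where $\kappa=it$, $t>0$, for $|p|>u$. The retarded kernel is $e^{iuR}/R=\frac i2\int H_0(\kappa R_\perp)e^{ips_3}dp$. We integrate it over the orbit, using Graf's addition theorem. The $k$-th Fourier components of the potentials, divided by $q$, are then
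\[
\Phi=\langle H_k;k\rangle,\qquad \mathcal A_\pm=\pm i\beta\langle H_{k\pm1};k\pm1\rangle,\qquad \mathcal A_3=0 .
\]
Here $H_m=H_m(\kappa)$, and $V_\pm=V_1\pm iV_2$ for any vector. Since $\partial_\pm\langle f;m\rangle=\mp\langle\kappa f;m\pm1\rangle$, the fields are
\begin{equation}\label{EB}
\begin{aligned}
E_\pm&=\pm\langle\kappa H_k-u\beta H_{k\pm1};k\pm1\rangle, & E_3&=-\langle ipH_k;k\rangle,\\
B_\pm&=-\beta\langle ipH_{k\pm1};k\pm1\rangle, & B_3&=\tfrac12\beta\langle\kappa(H_{k+1}-H_{k-1});k\rangle .
\end{aligned}
\end{equation}

\paragraph{Scattering by the sphere.} Let $\mathbf s$ be the radius vector from the centre of the sphere. Following Bouwkamp and Casimir \cite{BC}, we describe the field (\ref{EB}) for $s<1-d$ by its magnetic and electric multipole amplitudes:
\begin{equation}\label{mult}
\mathbf s\cdot\mathbf B=\sum_{l\ge1,\,m}a^M_{lm}j_l(us)Y_{lm},\qquad
\mathbf s\cdot\mathbf E=\sum_{l\ge1,\,m}a^E_{lm}j_l(us)Y_{lm}.
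\end{equation}
The scattered field is obtained by replacing $j_l$ with $-T_lh_l$. The Mie coefficients \cite{BH} are
\begin{equation}\label{T}
T_l=\frac{Z\psi_l-\psi_l'}{Z\xi_l-\xi_l'}=\frac{\psi_l}{\xi_l}+\frac{i}{\xi_l^2\,(Z-X)},\qquad X=\frac{\xi_l'}{\xi_l},
\end{equation}
where the functions are taken at $y$, and for the two types of multipoles
\[
Z^M=\sqrt\varepsilon\,\frac{\psi_l'(\sqrt\varepsilon\,y)}{\psi_l(\sqrt\varepsilon\,y)},\qquad Z^E=\frac{Z^M}{\varepsilon}.
\]
Passivity gives $|T_l|\le1$. The scattered field alone would carry $\alpha S_k/(k\beta^2)$ quanta per revolution, where
\begin{equation}\label{S}
S_k=\sum_{l,m}\frac{|T^M_la^M_{lm}|^2+|T^E_la^E_{lm}|^2}{l(l+1)} .
\end{equation}
By Schott's formula (Eq.~(6) of \cite{GKA} with $\varepsilon=1$), the yield in vacuum is at most $4\pi\alpha\beta J_{2k}'(2u)\le4\pi\alpha J_{2k}(2u)$. The triangle inequality for the far fields therefore gives
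\begin{equation}\label{tri}
\left|\sqrt{n_k/\alpha}-\sqrt{S_k/(k\beta^2)}\right|\lesssim e^{-kF(1,\beta)} .
\end{equation}
Hence it is enough to estimate $S_k$.

\section{Results of analytical calculations}

\subsection{The threshold and the heights of the peaks}

Let $\sigma_*$ be the positive root of $\sinh\sigma=\eta\sigma$, and put
\begin{equation}\label{thr}
\beta_*=\frac1{\cosh\sigma_*}.
\end{equation}
Since $\cosh\sigma>\sigma^{-1}\sinh\sigma$, we always have $\beta_*<1/\eta$. The condition $\beta>\beta_*$ reads $\eta>\chi^{-1}\sinh\chi$, whereas the Cherenkov condition reads $\eta>\cosh\chi$.

\begin{theorem}\label{t1}
Let $\delta=0$, and let $M_k$ be the supremum of $n_k(x,d)$ over all $x>0$, $d\ge0$ with $x+d<1$. Every $M_k$ is finite, and as $k\to\infty$ the following holds.

\smallskip\noindent
(a) If $\beta\le\beta_*$, then $M_k\asymp\alpha/k$.

\smallskip\noindent
(b) If $\beta_*<\beta\le1/\eta$, then
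\begin{equation}\label{lawb}
\ln(M_k/\alpha)=2\Gamma k-2g\sigma_*\bigl[\eta\beta(1-d_*)k\bigr]^{1/3}+O(\ln k),
\end{equation}
where
\[
\Gamma=\arcosh\frac1\beta-\sqrt{1-\beta^2}-\sigma_*(1-\eta\beta)>0,\qquad
d_*=\frac{1-\eta\beta}{\beta(\cosh\sigma_*-\eta)}\in[0,1).
\]
This growth is attained by spheres with $d\to d_*$ and $x\to1-d_*$.

\smallskip\noindent
(c) If $\beta>1/\eta$, then
\begin{equation}\label{lawc}
\ln(M_k/\alpha)=2\beta F(\eta,1)\,k-2g\,(\eta\beta k)^{1/3}\arcosh\eta+O(\ln k).
\end{equation}
This growth is attained with $d=0$.
\end{theorem}

Thus the yield is unbounded exactly when $\beta>\beta_*$. In that whole range the inequality $n_k>k$, found in \cite{GKA} in several examples, can be achieved on every sufficiently high harmonic, with an exponential margin. The two thresholds are compared in Table~1.

\begin{table}[ht]
\centering
\caption{Threshold velocities and kinetic energies of an electron (rounded).}
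\medskip
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & \multicolumn{2}{c|}{Cherenkov threshold} & \multicolumn{3}{c|}{Threshold (\ref{thr})}\\ \hline
$\varepsilon$ & $1/\eta$ & keV & $\sigma_*$ & $\beta_*$ & keV\\ \hline
2.2 & 0.674 & 181 & 1.598 & 0.389 & 44\\
3 & 0.577 & 115 & 1.913 & 0.289 & 23\\
3.78 & 0.514 & 85 & 2.127 & 0.235 & 15\\
5 & 0.447 & 60 & 2.369 & 0.185 & 9\\ \hline
\end{tabular}
\end{table}

The next statement shows that the shift is essential, and gives the criterion for a prescribed geometry.

\begin{theorem}\label{t2}
Let $\delta=0$ and $\beta\le1/\eta$.

\smallskip\noindent
(a) For a centred sphere, $n_k(x,0)\lesssim\alpha e^{-c_0k}$ uniformly in $x<1$.

\smallskip\noindent
(b) Fix $d>0$ and $0<x<1-d$, and put
\[
\Lambda=F(1,\beta)-F(1-\eta\beta x,\beta d).
\]
Let $\hat n_k$ be the supremum of $n_k(x',d)$ over $|x'-x|\le C_1/k$, where $C_1$ is a sufficiently large constant. If $\Lambda>0$, then $\ln(\hat n_k/\alpha)=2\Lambda k+O(k^{1/3})$. If $\Lambda\le0$, then $\hat n_k=O(\alpha/k)$. The constants may depend on $x$, $d$ and $C_1$.
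\end{theorem}

At $\beta=1/\eta$ and $x\to1-d$ one has $\Lambda\to(1-d)F(1,\beta)>0$. By continuity, \emph{every} nonzero shift gives exponentially high peaks in some interval of velocities below the Cherenkov one. For example, $\varepsilon=3$, $\beta=0.5$, $d=0.02$ and $x=0.97$ give $\Lambda\approx0.056$. At this velocity the best shift is $d_*\approx0.155$, with $\Gamma\approx0.195$.

\begin{theorem}\label{t3}
Let $\beta_*<\beta<1/\eta$, and let $M(\delta)$ be the supremum of $n_k(x,d)$ over all $k,x,d$ at the loss tangent $\delta>0$. As $\delta\to0$,
\begin{equation}\label{theta}
M(\delta)=\alpha\,\delta^{-\theta+o(1)},\qquad
\theta=\frac{\eta\chi-\sinh\chi}{\eta\arcosh\eta-\sqrt{\eta^2-1}}\in(0,1).
\end{equation}
Harmonics $k=O(\ln^2\delta)$ suffice to reach this exponent.
\end{theorem}

The exponent $\theta$ rises from 0 at $\beta_*$ to 1 at the Cherenkov velocity. For $\varepsilon=3$ and $\beta=0.5$ it is about $0.96$.

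The threshold has a simple interpretation. A centred sphere receives only multipoles with $l\ge k$, and below the Cherenkov velocity none of them can resonate. A shifted sphere also receives $l<k$. If it is much smaller than the orbit, their amplitudes are roughly $\exp(l\chi-b\sinh\chi)$. A resonant multipole is re-emitted with $|T_l|=1$, and resonances are available up to $l\approx\eta b$. This suggests the condition $\eta\chi>\sinh\chi$. We now turn to the proofs.

\subsection{Estimates of the Mie coefficients}

For a given $y$, call the order $l$ \emph{nonresonant} if $l\ge\eta_1y$, or if $\delta=0$ and $\eta y\le z_l-L$. The constant $L=L(\eta)$ is fixed in the next proof. All other orders are called \emph{active}.

\begin{lemma}\label{l1}
(i) If $l$ is nonresonant, then $l/y\ge(1+\eta)/2$ and $|T_l^{M,E}|\lesssim\psi_l(y)/|\xi_l(y)|$.

\smallskip\noindent
(ii) If $\delta>0$ and $l<\eta_1y$, then $|T_l^{M,E}|\lesssim l\,\delta^{-1}e^{-2F(l,y)}$.

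\smallskip\noindent
(iii) For every large $l$ there is a point $y_l$ with
\begin{equation}\label{yl}
\eta y_l=l+g\,l^{1/3}+O(1)
\end{equation}
at which $T_l^M=1$ when $\delta=0$. At the same point $|T^M_l|\ge1/4$ whenever $l\delta|\xi_l(y_l)|^2\le c_0$.
\end{lemma}

The points $y_l$ are the familiar whispering gallery resonances \cite{LLY,CLP}. We give a proof because uniform bounds are needed.

\begin{proof}
The function $f(t)=\psi_l(\sqrt\varepsilon\,t)/\psi_l(\sqrt\varepsilon\,y)$ satisfies $f''=(l(l+1)t^{-2}-\varepsilon)f$. Multiplying by $\bar f$ and integrating, we get
\begin{equation}\label{PQ}
Z^M=P-\varepsilon Q,\quad Z^E=\frac P\varepsilon-Q,\qquad
P=\int_0^y\Bigl(|f'|^2+\frac{l(l+1)}{t^2}|f|^2\Bigr)dt,\quad Q=\int_0^y|f|^2dt .
\end{equation}

(i) Let $l\ge\eta_1y$. Then $P\ge\eta_1^2Q$, and $\mathrm{Re}\,\varepsilon^{-1}=\eta_1^{-2}$, so $\mathrm{Re}\,Z\ge0$ for both types.

Now let $\delta=0$ and $\eta y\le z_l-L$. Choose $l_0$ so that $\eta l/z_l\ge(1+\eta)/2$ for $l\ge l_0$, and set $L=\max\{z_{l_0},4\eta/(\eta-1)\}$. Then $l>l_0$, and so $l/y\ge(1+\eta)/2$. On $(0,z_l)$ the function $\psi_l$ is positive. It increases up to $\sqrt{l(l+1)}$ and is concave afterwards. Hence $\psi_l'(z)/\psi_l(z)\ge-1/(z_l-z)$, which gives $Z\ge-\eta/L\ge-(\eta-1)/4$.

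In both cases (\ref{B3}) yields
\begin{equation}\label{gap}
\mathrm{Re}\,(Z-X)\ge\tfrac12(l/y-1)\gtrsim l/y .
\end{equation}
Insert this in (\ref{T}) and use $\psi_l|\xi_l|\gtrsim y/l$.

(ii) For $l\le y$ the claim follows from $|T_l|\le1$. For $y<l<\eta_1y$ we have $|X|\le1+\eta_1$. If $|Z|\ge2+\eta_1$, then $|Z-X|\ge1$. Otherwise $|P-\varepsilon Q|\lesssim1$. Together with $1=|f(y)|^2\le2\sqrt{PQ}$, this forces $P\gtrsim1$ and $Q\gtrsim1$. Then $-\mathrm{Im}\,Z\gtrsim\delta$ by (\ref{PQ}), while $\mathrm{Im}\,X=|\xi_l|^{-2}>0$. Thus $|Z-X|\gtrsim\delta$ in all cases, and (\ref{T}) and (\ref{B2}) give the claim.

(iii) Let $\delta=0$. The real function $Z^M-\zeta_l'/\zeta_l$ is positive at $\eta y=z_l-L$, by the argument for (\ref{gap}). It tends to $-\infty$ as $\eta y\uparrow z_l$. So it has a zero $y_l$ in between. There $T_l^M=1$ by (\ref{T}), and (\ref{yl}) follows from (\ref{zero}).

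Denote this value of $Z^M$ by $Z_0$. We have $|Z_0|\lesssim1$ by (\ref{B3}), and $|Z_0-X|=1/(\zeta_l|\xi_l|)$ by (\ref{T}). The function $U=\psi_l'/\psi_l$ obeys $U'=l(l+1)z^{-2}-1-U^2$ and is bounded at $z=\eta y_l\asymp l$. By Cauchy's existence theorem it is analytic, with bounded derivative, in a disc about this point whose radius does not depend on $l$. With absorption we therefore have $|Z^M-Z_0|\lesssim l\delta$, if $l\delta$ is small. Under the stated condition this difference is at most $|\xi_l|^{-2}\le|Z_0-X|$. Consequently $|T_l^M|\ge(\zeta_l/2-\psi_l)/|\xi_l|$, and the right-hand side tends to $1/2$ as $l\to\infty$.
\end{proof}

\subsection{Estimates of the multipole amplitudes}

Fix $k_0\ge2$ so that $u\le\frac12(1+\beta)(k-1)$ for $k\ge k_0$. Put
\[
A_l^2=\sum_m\bigl(|a^M_{lm}|^2+|a^E_{lm}|^2\bigr),\qquad
\Delta(\sigma)=F(k-1,u)-(k-1)\sigma+u\sinh\sigma\ge0 .
\]
For $k\ge k_0$ the function $\Delta$ vanishes at $\chi_k=\arcosh[(k-1)/u]=\chi+O(1/k)$.

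\begin{lemma}\label{l2}
For all $k$, $x$ and $d$,
\begin{equation}\label{crude}
A_l\,j_l(y)\lesssim l\quad(l\ge y),\qquad A_l\lesssim l^2e^{F(l,y)}\quad(l<\eta_1y).
\end{equation}
If $k\ge k_0$ and $l\le b\cosh\sigma$, then, uniformly for $\sigma\ge0$ in a bounded interval,
\begin{equation}\label{fine}
A_l\lesssim l^2(1+b)\exp\bigl[\Delta(\sigma)+l\sigma-b\sinh\sigma\bigr].
\end{equation}
\end{lemma}

\begin{proof}
We first show that for $k\ge k_0$ and $0<\rho<1$
\begin{equation}\label{field}
|\mathbf E|+|\mathbf B|\lesssim\frac{(1+W)e^{-W}}{1-\rho},\qquad
W=F(k-1,u\rho)-F(k-1,u)=\int_\rho^1\sqrt{(k-1)^2-u^2r^2}\,\frac{dr}r .
\end{equation}
Each term of (\ref{EB}) is a bounded multiple of $\langle f;m\rangle$, where $|m-k|\le1$ and $f$ is one of $uH_m$, $pH_m$, $\kappa H_{m\pm1}$. Only the orders $k-1$, $k$, $k+1$ occur.

In every case $|fJ_m(\kappa)|\lesssim1$. For real $\kappa$ this follows from (\ref{B1}), since $w^2\asymp1/k$ and $e^{F(m+1,\kappa)-F(m,\kappa)}\le2(m+1)/\kappa$. For $\kappa=it$ it follows from (\ref{B1}) and from $tK_{m\pm1}I_m\le1$, a consequence of the Wronskian.

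It remains to integrate the ratio $J_m(\kappa\rho)/J_m(\kappa)$ over $p$. For real $\kappa$ the ratio is $\lesssim e^{-W}$ by (\ref{B1}). This range has length $2u\lesssim W/(1-\rho)$. For $\kappa=it$, the power series of $I_m$ and the inequality $2I_m'\ge I_{m-1}\ge I_m$ give
\[
I_m(t\rho)/I_m(t)\le\min\{\rho^m,e^{-t(1-\rho)/2}\}\le\min\{e^{-W},e^{-t(1-\rho)/2}\}.
\]
The integral of the last expression over $t>0$ is $2(1+W)e^{-W}/(1-\rho)$, and $|dp/dt|\le1$. This proves (\ref{field}). For $k<k_0$ the bound $|\mathbf E|+|\mathbf B|\lesssim1/(1-\rho)$ follows directly by integrating $R^{-1}+R^{-2}$ over the orbit. For these $k$ we set $W=0$.

Apply Parseval's identity to (\ref{mult}) on the sphere $us=z<b$, where $u\rho\le u-b+z$. The bound (\ref{field}) increases with $\rho$, so
\begin{equation}\label{pars}
A_l|j_l(z)|\lesssim\frac z{b-z}(1+W)e^{-W}\le\frac z{b-z},
\end{equation}
with $W$ taken at $u\rho=u-b+z$. We make three choices of $z$.

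For $l\ge y$ take $z=yl/(l+1)$. Then $z/(b-z)\le l$. Also $j_l(y)\le e\,j_l(z)$, because $z^{-l}j_l(z)$ decreases on $(0,z_l)$. This gives the first bound in (\ref{crude}).

For $l<\eta_1y$ take $z=(1-\frac1{2l})\min(l,y)$. Then $z/(b-z)\le2l$ and $F(l+\frac12,z)\le F(l,y)+C$. The second bound follows from (\ref{B2}).

For (\ref{fine}) take $z=(l-\frac12)/\cosh\sigma$. Again $z/(b-z)\le2l$, and $F(l+\frac12,z)\le l\sigma-z\sinh\sigma+C$. By the maximum property (\ref{F}), $W\ge\max\{0,(b-z)\sinh\sigma-\Delta(\sigma)\}$. Hence
\[
(1+W)e^{-W}\le(1+b\sinh\sigma)\,e^{\Delta(\sigma)-(b-z)\sinh\sigma},
\]
and (\ref{pars}) with (\ref{B2}) gives (\ref{fine}).
\end{proof}

For a lower bound, cancellations in the amplitude must be excluded. We use a multipole whose amplitude has, as its real part, the integral of a positive function.

\begin{lemma}\label{l3}
Let $k\ge k_0$, $l\ge2$, $d>0$ and $\mu=k-l+1\ge\max(1,ud)$. Then
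\begin{equation}\label{low}
S_k\gtrsim\frac{|T_l^M|^2}{(l+b)^2}\exp\bigl[2F(k,u)-2F(\mu,ud)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
With a suitable choice of sign,
\[
Y_{l,l-1}=\gamma_l\,\frac{s_3s_+^{l-1}}{s^l},\qquad \gamma_l^2=\frac l{2\pi}\,\frac{(2l+1)!!}{(2l)!!}\ge\frac l{2\pi}.
\]
Substitute $j_l(us)Y_{lm}=(4\pi i^l)^{-1}\int e^{iu\mathbf n\cdot\mathbf s}\,Y_{lm}(\mathbf n)\,d\Omega_{\mathbf n}$ in (\ref{mult}). Orthogonality of the spherical harmonics gives, at $\mathbf s=0$,
\[
\frac{u^l}{4\pi\gamma_l}\,a^M_{l,l-1}=\partial_3\partial_-^{\,l-1}(\mathbf s\cdot\mathbf B)
=\partial_-^{\,l-1}B_3+(l-1)\,\partial_3\partial_-^{\,l-2}B_- .
\]
With (\ref{EB}) this becomes the exact formula
\begin{equation}\label{exact}
a^M_{l,l-1}=\frac{4\pi\beta\gamma_l}{u^l}\int_{-\infty}^\infty\frac i2
\Bigl[\frac{\kappa^2}2(H_{k+1}-H_{k-1})+(l-1)p^2H_{k-1}\Bigr]\kappa^{l-2}J_\mu(\kappa d)\,dp .
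\end{equation}
For $\kappa=it$ the integrand equals
\[
\frac1\pi\Bigl[\frac{t^2}2\bigl(K_{k+1}(t)+K_{k-1}(t)\bigr)+(l-1)p^2K_{k-1}(t)\Bigr]t^{l-2}I_\mu(td)>0 .
\]
For $0<\kappa\le u$ we have $\mathrm{Re}\,(iH_m)=|N_m|$, $J_\mu(\kappa d)>0$, and
\[
\tfrac12\bigl(|N_{k+1}|-|N_{k-1}|\bigr)=\frac k\kappa|N_k|-|N_{k-1}|\ge\Bigl(\frac1\beta-1\Bigr)|N_k| .
\]
So the real part of the integrand is positive everywhere. By (\ref{B1}),
\[
\mathrm{Re}\,a^M_{l,l-1}\gtrsim\frac{\gamma_l}k\int_{-u}^ue^{V(\kappa)}dp,\qquad
V(\kappa)=l\ln\frac\kappa u+F(k,\kappa)-F(\mu,\kappa d).
\]
Since $\mu\le k$,
\[
\kappa V'(\kappa)=l+\sqrt{\mu^2-\kappa^2d^2}-\sqrt{k^2-\kappa^2}\le l+\frac{u^2(1-d^2)}{2\sqrt{k^2-u^2}}\lesssim l+b .
\]
Therefore $V(\kappa)\ge V(u)-C$ for $|p|\le u/(2\sqrt{l+b})$. This gives $|a^M_{l,l-1}|^2\gtrsim l\,(l+b)^{-1}e^{2V(u)}$. Keeping this one term in (\ref{S}), we obtain (\ref{low}).
\end{proof}

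\subsection{The transparent sphere}

By Lemma \ref{l1}(i), (\ref{crude}) and (\ref{B2}), every nonresonant order satisfies
\begin{equation}\label{nonres}
|T_l|A_l\lesssim\frac{ly}{|\xi_l(y)|}\lesssim l^2e^{-c_0l}.
\end{equation}
All these orders together contribute $O(1)$ to $S_k$, uniformly in $k,x,d,\delta$. For bounded $k$ the number of active orders is bounded, and so are their amplitudes, by (\ref{crude}). Hence $n_k$ is bounded for each fixed $k$, uniformly in $x,d,\delta$.

Now let $\delta=0$. An active order obeys $l<\eta y$ and $z_l<\eta y+L$. By (\ref{zero}),
\begin{equation}\label{act}
l\le\eta y-g(\eta y)^{1/3}+C .
\end{equation}
Summing (\ref{fine}) over these orders, we find for $k\ge k_0$ and bounded $\sigma$ with $\cosh\sigma\ge\eta$
\begin{equation}\label{up}
S_k\lesssim1+(1+b)^5\exp\Bigl\{2\bigl[\Delta(\sigma)+\sigma\eta y-b\sinh\sigma-g\sigma(\eta y)^{1/3}\bigr]\Bigr\}.
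\end{equation}
Active orders also obey $z_l<\eta b+L$, so (\ref{act}) and (\ref{up}) remain true with $y$ replaced by $b$. In what follows, bounds for $S_k$ are converted to bounds for $n_k$ by (\ref{tri}).

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Here $\eta\chi\le\sinh\chi$ and $\cosh\chi>\eta$. For large $k$ use (\ref{up}) with $b$ in place of $y$ and with $\sigma=\chi_k$. Then $\Delta=0$, and $b(\eta\chi_k-\sinh\chi_k)\le C$ because $b\le k$. Hence
\[
S_k\lesssim1+(1+b)^5e^{-c_0b^{1/3}}\lesssim1 .
\]
For the converse, fix one large $l$ and take $y=y_l$, $b=y_l+1$. Then $F(k,u)-F(k-l+1,u-b)$ stays bounded as $k\to\infty$, and (\ref{low}) gives $S_k\gtrsim1$.

(b) We have $\Gamma=F(1,\beta)-(\sigma_*-\beta\sinh\sigma_*)$. This is positive by (\ref{F}), since $\sigma_*\ne\chi$. The inequality $d_*<1$ is equivalent to $\beta>\beta_*$.

\emph{Upper bound.} Write
\[
\Delta(\sigma)+b(\eta\sigma-\sinh\sigma)=kG(\sigma,d)+O(1),\qquad
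G=F(1,\beta)-(1-\eta\beta)\sigma+\beta d(\sinh\sigma-\eta\sigma).
\]
For every $d$,
\[
G(\sigma_*,d)=\Gamma,\qquad \partial_\sigma G(\sigma_*,d)=\beta(\cosh\sigma_*-\eta)(d-d_*).
\]
Take $\sigma=\sigma_*-\tau(d-d_*)$ with a small fixed $\tau>0$. Then, for all $0\le d<1$, we have $\cosh\sigma\ge\eta$ and
\[
G(\sigma,d)\le\Gamma-c_0(d-d_*)^2,\qquad
\sigma(1-d)^{1/3}\ge\sigma_*(1-d_*)^{1/3}-C|d-d_*| .
\]
The expression $-c_0k(d-d_*)^2+Ck^{1/3}|d-d_*|$ is bounded above uniformly in $k$ and $d$. Hence (\ref{up}), with $b$ in place of $y$, gives the upper bound in (\ref{lawb}).

\emph{Lower bound.} Let $l$ be an integer nearest to the positive root $\lambda$ of
\[
k-\lambda=\bigl[u-(\lambda+g\lambda^{1/3})/\eta\bigr]\cosh\sigma_* .
\]
The root exists and is unique, because $\cosh\sigma_*>\eta$ and $\beta\cosh\sigma_*>1$. Moreover $l=\eta\beta(1-d_*)k+O(k^{1/3})$. Take $y=y_l$ and $ud=u-y_l-1$. By (\ref{yl}),
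\[
\mu=ud\cosh\sigma_*+O(1),\qquad \mu-\eta ud=k(1-\eta\beta)+g\,l^{1/3}+O(1).
\]
These relations show that $ud\to+\infty$, also when $\eta\beta=1$. They show too that $\mu>ud$ for large $k$, and that $d\to d_*$. So Lemma \ref{l3} applies, with $T^M_l=1$. Since $\sinh\sigma_*=\eta\sigma_*$,
\[
F(\mu,ud)=\mu\sigma_*-ud\sinh\sigma_*+O(1)=\sigma_*\bigl[k(1-\eta\beta)+g\,l^{1/3}\bigr]+O(1).
\]
Substitution in (\ref{low}) gives the lower bound in (\ref{lawb}).

(c) For an active order, (\ref{act}) and Taylor's formula give
\[
F(l,y)\le yF(\eta,1)-g(\eta y)^{1/3}\arcosh\eta+C .
\]
The right-hand side is bounded for bounded $y$ and increases for large $y$, and $y<u$. With (\ref{crude}) this proves the upper bound in (\ref{lawc}).

For the lower bound put $d=0$ and $y=y_l$, where $l$ is the largest order with $y_l<u$ and $l-k$ odd. Then $l=\eta u-g(\eta u)^{1/3}+O(1)>k$ for large $k$. Keep the magnetic term of this order in the series for the centred sphere, Eqs.~(4)--(6) of \cite{G06}:
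\[
n_k\ge\frac{4\pi\alpha}k\,\frac{2l+1}{l(l+1)}\,\bigl|\psi_l(u)-T_l^M\xi_l(u)\bigr|^2\,
\frac{(l-k)!}{(l+k)!}\,\bigl|(P_l^k)'(0)\bigr|^2 .
\]
Since $|(P_l^k)'(0)|=(l+k)!!/(l-k-1)!!$, the product of the last two factors is at least 1. Since $T_l^M=1$, the factor before them is $\zeta_l(u)^2\gtrsim e^{2F(l,u)}$. Expanding $F(l,u)$ about $l=\eta u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) For $d=0$ only $m=k$ occurs in (\ref{mult}). Hence $l\ge k>\eta y$, all the orders present are nonresonant, and the claim follows from (\ref{nonres}).

(b) Define $\sigma$ by $\cosh\sigma=(1-\eta\beta x)/(\beta d)$. Since $1-\eta\beta x\ge1-x>d$, we have $\cosh\sigma>1/\beta\ge\eta$. For $y=ux+O(1)$ the square bracket in (\ref{up}) equals
\[
k\Lambda-g\sigma(\eta ux)^{1/3}+O(1).
\]
This gives both upper bounds. By (\ref{yl}) there is an $l$ with $y_l=ux+O(1)$. For it, $\mu=k(1-\eta\beta x)+O(k^{1/3})>ud$ and $F(k,u)-F(\mu,ud)=k\Lambda+O(k^{1/3})$. Now (\ref{low}) gives the lower bound.
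\end{proof}

\subsection{The absorbing sphere}

\begin{proof}[Proof of Theorem \ref{t3}]
The numerator in (\ref{theta}) is positive because $\beta>\beta_*$. It is less than the denominator $F(\eta,1)$ by (\ref{F}), because $\cosh\chi>\eta$.

\emph{Upper bound.} Fix $\theta'\in(\theta,1)$; the constants may now depend on $\theta'$. Bounded $k$ and nonresonant orders give bounded contributions, as shown after (\ref{nonres}). So let $k$ be large and $\delta$ small, in particular so that $\cosh\chi_k\ge\eta_1$. For an active order, Lemma \ref{l1}(ii) and $F(l,y)\ge F(l,b)$ give
\[
|T_l|^2\le|T_l|^{\theta'}\lesssim l\,\delta^{-\theta'}e^{-2\theta'F(l,b)} .
\]
Combine this with (\ref{fine}) at $\sigma=\chi_k$, and put $\lambda=l/b<\eta_1$:
\[
|T_l|^2A_l^2\lesssim\delta^{-\theta'}l^5(1+b)^2\exp\Bigl\{2b\bigl[\lambda\chi_k-\sinh\chi_k-\theta'F(\lambda,1)\bigr]\Bigr\}.
\]
The square bracket increases with $\lambda$ on $(0,\eta_1]$, since $\partial_\lambda F(\lambda,1)\le\chi_k$ there. As $k\to\infty$ and $\delta\to0$, its value at $\eta_1$ tends to $(\theta-\theta')F(\eta,1)<0$. Therefore
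\[
S_k\lesssim1+\delta^{-\theta'}(1+b)^6e^{-c_0b}\lesssim\delta^{-\theta'} .
\]
Thus $M(\delta)\lesssim\alpha\delta^{-\theta'}$ for every such $\theta'$ and all small $\delta$.

\emph{Lower bound.} Fix $0<\tau<1$ and take
\[
l=\left\lfloor\frac{\tau\eta\ln(1/\delta)}{2F(\eta,1)}\right\rfloor,\qquad k=l^2,\qquad y=y_l,\qquad b=y_l+1 .
\]
By (\ref{B1}) and (\ref{yl}), $l\delta|\xi_l(y_l)|^2=\delta^{1-\tau+o(1)}\to0$. Hence $|T_l^M|\ge1/4$ by Lemma \ref{l1}(iii). Taylor's formula, whose remainder is $O(l^2/k)=O(1)$, gives
\[
F(k,u)-F(k-l+1,u-b)=l\chi-b\sinh\chi+O(1)=\frac l\eta(\eta\chi-\sinh\chi)+O(l^{1/3}).
\]
By (\ref{low}) and (\ref{tri}), $n_k\ge\alpha\,\delta^{-\tau\theta+o(1)}$. It remains to let $\tau\to1$.
\end{proof}

\section{Conclusions}

We have found when an electron rotating around a transparent sphere in its equatorial plane can emit an arbitrarily large number of quanta per revolution on one harmonic. The Cherenkov condition is the criterion for a centred sphere. When the sphere may be shifted, the necessary and sufficient condition is the weaker inequality
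\[
\sqrt\varepsilon>\frac{\sqrt{c^2/v^2-1}}{\arcosh(c/v)} .
\]
For the permittivities of Table~1 the threshold kinetic energy is reduced by a factor of about four to seven. Above the threshold the highest peak grows exponentially with the harmonic number, according to (\ref{lawb}) and (\ref{lawc}). At and below it, the highest peak decreases as $1/k$. Between the two thresholds, weak absorption leaves a maximal yield of $\alpha\delta^{-\theta+o(1)}$.

These laws are asymptotic. They refer to the stationary field of a prescribed motion and to a sphere tuned to resonance. We have not determined the power prefactors, which would be needed to predict the yield for a particular material.

\end{document}
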